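\documentclass[11pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[sf,bf,medium]{titlesec}
\usepackage{hyperref}

\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\Div}{div}
\newcommand\bbR{\mathbb R}
\newcommand\pa{\partial}
\newcommand\Bin{B^{\mathrm{in}}}
\newcommand\Bout{B^{\mathrm{out}}}
\newcommand\el{e_\lambda}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\title{\sffamily\bfseries A Short Proof of Sharp Error Estimates for\\ Type-I Superconductors with Small Penetration Depth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Epstein, Rachh and Wang found an explicit boundary layer that approximates the magnetic field in a superconductor when the London penetration depth $\lambda$ is small. They showed that the error is $O(\lambda^{3/2-\varepsilon})$ in $L^2$, and that the normal component of the field on the boundary is $O(\lambda^{1-\varepsilon})$. We give a short proof of both estimates with $\varepsilon=0$, and show that these rates are optimal. A single orthogonal projection constructs the solution and bounds the error, and Plancherel's theorem then controls the boundary values. The argument uses no layer potentials or spectral theory, and it is the same for solid bodies, thin shells and all other smooth bounded regions.
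\end{abstract}

\tableofcontents

\section{Introduction}

A type-I superconductor expels a weak static magnetic field from its interior, except in a thin layer next to its surface. In London's model~\cite{London}, the field $B$ and the current $J$ in the region $\Omega$ occupied by the material are coupled by
\begin{equation}
 \curl B=J,\qquad \curl J=-\lambda^{-2}B .
\end{equation}
The penetration depth $\lambda$ is the width of this layer. Numerical methods for fixed $\lambda$ are given in~\cite{EpRa,BLR}. In practice $\lambda$ is many orders of magnitude smaller than $\Omega$, so it is useful to have an explicit approximate solution, with error bounds as $\lambda\to0^+$.

Such an approximation, a boundary layer $\beta_\lambda$, was constructed by Epstein, Rachh and Wang~\cite{ERW}. They consider bodies with connected boundary and shells with two boundary components. Their main results \cite[Theorems 2--4]{ERW} state that the scattering problem has a unique solution, and that for every $\varepsilon>0$ its interior field $B^0_\lambda$ satisfies
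\begin{equation}\label{eq:old}
 \|B^0_\lambda-\beta_\lambda\|_{L^2(\Omega)}\le C_\varepsilon\lambda^{\frac32-\varepsilon},
 \qquad
 \|B^0_\lambda\cdot n\|_{L^2(\pa\Omega)}\le C_\varepsilon\lambda^{1-\varepsilon}.
\end{equation}
Their proof eliminates the exterior field by means of a single layer potential. It then uses the spectrum of the Neumann--Poincar\'e operator, the Hodge decomposition, and the fractional powers of a nonlocal operator. The loss of $\varepsilon$ occurs in the last step, and they expect that it can be removed.

We prove existence, uniqueness and~\eqref{eq:old} with $\varepsilon=0$, for any smooth bounded $\Omega$. The idea is to keep the exterior field and work on all of $\bbR^3$. We add to the layer one exterior correction, which solves a Neumann problem independent of $\lambda$. The error is then the orthogonal projection of the resulting field onto a space of test fields, and one integration by parts bounds this projection by $C\lambda^{3/2}$. The error has no jump across $\pa\Omega$, so Plancherel's theorem bounds its gradient by its curl and divergence, which are $O(\lambda^{1/2})$. Its boundary values are bounded by the geometric mean of these two rates, which is $\lambda$.

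The ingredients have a long history. The limiting field and the layer $\beta_\lambda$ come from~\cite{ERW}. Combining a layer with an exterior correction is standard in the theory of the skin effect. It goes back to Leontovich and Rytov~\cite{Rytov}, and was justified for the time-harmonic Maxwell equations in~\cite{HJN,CDFP}. Test fields that are gradients outside the conductor are familiar from eddy current problems~\cite{AV}. Bounding a residual with the help of an auxiliary potential is the device of Prager and Synge~\cite{PS}; see~\cite{AP} for its form for operators such as $\curl\curl+\mathrm{Id}$. Our contribution is to combine these ideas into a direct proof. We use no result from these works.

Section~\ref{sec:prelim} collects the classical facts that we need, and Section~\ref{sec:london} states the scattering problem. The theorem is stated and proved in Sections~\ref{sec:beta}--\ref{sec:proof}. The rest of Section~\ref{sec:limit} treats the current and the optimality of the rates. Section~\ref{sec:example} contains an example, and Section~\ref{sec:conc} some closing comments.

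\section{Mathematical preliminaries}\label{sec:prelim}

Let $\Omega\subset\bbR^3$ be a bounded open set with smooth boundary $\Gamma$, and put $D=\bbR^3\setminus\overline\Omega$. None of these sets is assumed to be connected. The unit normal $n$ on $\Gamma$ points into $D$, and $\rho$ is the signed distance to $\Gamma$, negative in $\Omega$. Choose $r_0>0$ so that $\rho$ and the nearest point map $\pi$ are smooth on $U=\{|\rho|<2r_0\}$, and put $N=\nabla\rho$ there. Fix $\psi\in C_c^\infty(-2r_0,2r_0)$ equal to $1$ on $[-r_0,r_0]$. All fields are real. Constants $C,c>0$ may depend on $\Omega$, $\psi$ and the data, but not on $\lambda\in(0,1]$. For $\lambda>1$ we allow them to depend on $\lambda$.

We write $\el=e^{\rho/\lambda}$, so that $\lambda\nabla\el=\el N$ in $U$. A field on $\Omega$ is called $O(\lambda^k\el)$ if it is bounded pointwise by $C\lambda^k\el$. Integration along the normals shows that
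\begin{equation}\label{eq:layer}
 f=O(\lambda^k\el)\quad\Longrightarrow\quad
 \|f\|_{L^2(\Omega)}\le C\lambda^{k+\frac12},\quad \|f\|_{L^1(\Omega)}\le C\lambda^{k+1}.
\end{equation}

\begin{lemma}\label{lem:basic}
\textup{(a)} If $R$, $\curl R$ and $\Div R$ belong to $L^2(\bbR^3)$, then $R\in H^1(\bbR^3)$ and
\[
 \|\nabla R\|_{L^2}^2=\|\curl R\|_{L^2}^2+\|\Div R\|_{L^2}^2 .
\]
\textup{(b)} If $R\in H^1(\Omega)$, then $\|R\|^2_{L^2(\Gamma)}\le C\|R\|_{L^2(\Omega)}\|R\|_{H^1(\Omega)}$.
\end{lemma}

\begin{proof}
For (a), integrate the identity $|\xi|^2|\widehat R|^2=|\xi\times\widehat R|^2+|\xi\cdot\widehat R|^2$. For (b), apply the divergence theorem to $|R|^2\psi(\rho)N$ and use the Cauchy--Schwarz inequality.
\end{proof}

We use two textbook facts about harmonic functions; see \cite[Chapters 2, 3]{Folland} and \cite[\S5.7]{Taylor}.
\begin{itemize}
\item[(H1)] If $u$ is harmonic near infinity, and either $u\to0$ or $\nabla u=o(|x|^{-1})$, then after subtracting a constant we have $\nabla^ku=O(|x|^{-1-k})$ for all $k\ge0$.
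\item[(H2)] If $f\in C^\infty(\Gamma)$ has integral zero over the boundary of each bounded component of $D$, then there is a harmonic function $w\in C^\infty(\overline D)$, tending to zero at infinity, with $\pa_nw=f$.
\end{itemize}

\section{The London equations}\label{sec:london}

Fix cycles $c_1,\dots,c_m$ forming a basis of $H_1(D;\bbR)$. The data consist of a vector $p\in\bbR^m$ and the values along $\Gamma$ of a smooth incoming field $\Bin$. We assume that $\Bin$ has zero flux through the boundary of each bounded component of $D$. A field $H$ on $D$ is called \emph{outgoing with periods $p$} if
\[
 \curl H=0,\qquad \Div H=0,\qquad H=o(|x|^{-1}),\qquad \oint_{c_j}H\cdot dx=p_j\quad(1\le j\le m).
\]
The scattering problem asks for a field $B^0_\lambda\in H^1(\Omega)$, and a field $B^+_\lambda$ on $D$ that is $H^1$ on bounded sets, such that
\begin{equation}\label{eq:problem}
 \begin{aligned}
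 &\lambda^2\curl\curl B^0_\lambda+B^0_\lambda=0\ \text{ in }\Omega,\\
 &B^+_\lambda\text{ is outgoing with periods }p,\\
 &B^0_\lambda=B^+_\lambda+\Bin\ \text{ on }\Gamma .
 \end{aligned}
\end{equation}
The current is $J^0_\lambda=\curl B^0_\lambda$.

\begin{remark}
In~\cite{ERW} the magnetic field is a 2-form $\boldsymbol\eta$. There $d^*\boldsymbol\eta$ corresponds to $\curl B$, and the restrictions of $\boldsymbol\eta$ and $\star\boldsymbol\eta$ to $\Gamma$ correspond to the normal and tangential parts of $B$. If $\Gamma$ is connected, the $c_j$ are their $A$-cycles, pushed slightly into $D$. For a thin shell, $D=\Omega_+\cup\Omega_-$, our $B^+_\lambda$ comprises both scattered fields, and the $c_j$ are their cycles $A_j^+$ and $B_j^-$. Our flux condition is then the one they impose on the incoming field in the cavity.
\end{remark}

The limiting field $\Bout\in C^\infty(\overline D)$ is the outgoing field with periods $p$ for which
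\begin{equation}
 T:=(\Bout+\Bin)|_\Gamma\quad\text{is tangent to }\Gamma .
\end{equation}
Its existence is classical. By Alexander duality, some linear combination of the Biot--Savart fields of loops in $\Omega$ has periods $p$. This combination is a curl, so it has zero flux through closed surfaces, and (H2) supplies a gradient that corrects its normal component. Uniqueness follows from (H1) and Green's identity. From now on the data enter only through the smooth tangent field $T$.

\section{The Limit $\lambda\to0^+$}\label{sec:limit}

\subsection{The layer $\beta_\lambda$ and the harmonic function $w$}\label{sec:beta}

Regard $T\times n$ as a 1-form on $\Gamma$, and let $\gamma$ be the vector field on $U$ corresponding to its pullback by $\pi$. Then $\gamma\cdot N=0$, and $\gamma=T\times n$ on $\Gamma$. The fields $a=\psi(\rho)\gamma$ and $X=N\times a$ are smooth, have compact support in $U$, and satisfy
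\begin{equation}\label{eq:aX}
 N\cdot X=0,\qquad N\times X=-a,\qquad X|_\Gamma=T .
\end{equation}
The layer of~\cite{ERW} is the field on $\Omega$ given by
\begin{equation}\label{eq:beta}
 \beta_\lambda=\curl\big(E_\lambda(\rho)\gamma\big)=\el X+E_\lambda(\rho)\curl\gamma,
 \qquad E_\lambda(r)=\int_{-\infty}^re^{s/\lambda}\psi(s)\,ds .
\end{equation}
Clearly $E_\lambda(\rho)=O(\lambda\el)$ and $E_\lambda'(\rho)=O(\el)$.

By Stokes' theorem, $n\cdot\curl a$ has integral zero over each component of $\Gamma$. Hence (H2) gives a harmonic function $w$ on $D$, vanishing at infinity, with
\begin{equation}\label{eq:w}
 \pa_nw=n\cdot\curl a=-\Div_\Gamma T .
\end{equation}
We extend $w$ smoothly into $\Omega$ so that it vanishes where $\rho\le-r_0$. Note that $a$, $X$ and $w$ do not depend on $\lambda$.

\begin{theorem}\label{thm:main}
For every $\lambda>0$, problem~\eqref{eq:problem} has a unique solution. For $0<\lambda\le1$ and $0\le s\le1$ it satisfies
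\begin{gather}
 \|B^0_\lambda-\beta_\lambda\|_{H^s(\Omega)}+\|B^+_\lambda-\Bout-\lambda\nabla w\|_{H^s(D)}\le C\lambda^{\frac32-s},\label{eq:main1}\\
 \|B^0_\lambda\cdot n\|_{L^2(\Gamma)}\le\|B^0_\lambda-T\|_{L^2(\Gamma)}\le C\lambda .\label{eq:main2}
\end{gather}
\end{theorem}

\begin{remark}
The form $\boldsymbol\eta^{00}_\lambda+\star dv_\lambda$ estimated in \cite[Theorems 2 and 4]{ERW} is, by their ansatz, $B^0_\lambda-\beta_\lambda$. Thus \eqref{eq:main1} with $s=0$ and \eqref{eq:main2} give those theorems with no loss in the exponent. The first assertion contains \cite[Theorem 3]{ERW}. The solution is in fact smooth up to $\Gamma$ from both sides. The proof does not use this, and we check it in Appendix~\ref{app}.
\end{remark}

\subsection{The approximate solution}

Our approximation to the pair $(B^0_\lambda,\,B^+_\lambda-\Bout)$ is the field
\begin{equation}
 F=\begin{cases}\el(X+\lambda\nabla w)&\text{in }\Omega,\\ \lambda\nabla w&\text{in }D.\end{cases}
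\end{equation}
Its trace on $\Gamma$ from $\Omega$ exceeds its trace from $D$ by $T$. It belongs to the Hilbert space $\mathcal H$ of fields in $L^2(\bbR^3)$ whose restriction to $\Omega$ has curl in $L^2(\Omega)$, with inner product
\[
 \langle P,V\rangle_\lambda=\int_{\bbR^3}P\cdot V+\lambda^2\int_\Omega\curl P\cdot\curl V
\]
and norm $\|\cdot\|_\lambda$. A \emph{test field} is a sum $V=\nabla\phi+V_0$, where $\phi\in C_c^\infty(\bbR^3)$ and $V_0\in C_c^\infty(\Omega;\bbR^3)$.

\begin{lemma}\label{lem:F}
For every test field $V$ we have $|\langle F,V\rangle_\lambda|\le C\lambda^{3/2}\|V\|_\lambda$. Moreover, the distribution $\Div F$ belongs to $L^2(\bbR^3)$ and has norm at most $C\lambda^{1/2}$.
\end{lemma}

\begin{proof}
Put $A=\lambda\el a$ in $\Omega$, so that $\curl A=\el X+\lambda\el\curl a$. The product rule and~\eqref{eq:aX} give, in $\Omega$,
\begin{align}
 F-\curl A&=\lambda\el(\nabla w-\curl a),\label{eq:r1}\\
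 \lambda\curl F+\lambda^{-1}A&=\lambda\el(\curl X+N\times\nabla w),\label{eq:r2}\\
 \Div F&=\el(\Div X+N\cdot\nabla w+\lambda\Delta w).\label{eq:r3}
\end{align}
The jump of $F$ across $\Gamma$ is tangential, so $\Div F$ has no singular part there. It vanishes in $D$. The second assertion therefore follows from \eqref{eq:r3} and~\eqref{eq:layer}.

For the first assertion, we claim that every test field satisfies
\begin{equation}\label{eq:parts}
 \int_DF\cdot V+\int_\Omega\curl A\cdot V=\int_\Omega A\cdot\curl V .
\end{equation}
For $V=V_0$ this is an integration by parts. For $V=\nabla\phi$ the right side is zero, and the left side is $\int_\Gamma\phi\,(n\cdot\curl A-\lambda\pa_nw)$, which is zero by~\eqref{eq:w}. Using \eqref{eq:parts} to eliminate the integral over $D$, we find that
\[
 \langle F,V\rangle_\lambda=\int_\Omega(F-\curl A)\cdot V+\int_\Omega(\lambda\curl F+\lambda^{-1}A)\cdot\lambda\curl V .
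\]
By \eqref{eq:r1} and \eqref{eq:r2}, both factors in parentheses are $O(\lambda\el)$. Now apply \eqref{eq:layer} and the Cauchy--Schwarz inequality.
\end{proof}

\subsection{Existence, estimates and uniqueness}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $R$ be the orthogonal projection of $F$ onto the closure in $\mathcal H$ of the test fields, and put $G=F-R$. Since $\|R\|_\lambda^2=\langle F,R\rangle_\lambda$, Lemma~\ref{lem:F} gives $\|R\|_\lambda\le C\lambda^{3/2}$. The orthogonality of $G$ to the fields $V_0$ and $\nabla\phi$ says exactly that
\begin{equation}\label{eq:G}
 \lambda^2\curl\curl G+G=0\ \text{ in }\Omega,\qquad \Div G=0\ \text{ in }\bbR^3 .
\end{equation}

The curl of a test field is supported in $\Omega$. Passing to the limit, we see that the curl of $R$, as a distribution on $\bbR^3$, is an $L^2$ function. It vanishes in $D$ and has norm at most $\lambda^{-1}\|R\|_\lambda$. Also $\Div R=\Div F$ by~\eqref{eq:G}. Lemmas~\ref{lem:basic} and~\ref{lem:F} now show that $R\in H^1(\bbR^3)$, with
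\begin{equation}\label{eq:R}
 \|R\|_{L^2(\bbR^3)}\le C\lambda^{\frac32},\qquad
 \|R\|_{H^1(\bbR^3)}\le C\lambda^{\frac12},\qquad
 \|R\|_{L^2(\Gamma)}\le C\lambda .
\end{equation}

\emph{Existence.} Set $B^0_\lambda=G|_\Omega$ and $B^+_\lambda=\Bout+G|_D$. Since $R\in H^1(\bbR^3)$, the field $G$ has the same jump $T$ as $F$. This is the boundary condition in~\eqref{eq:problem}. In $D$ the field $G$ has zero curl and divergence, so its components are harmonic. They are square integrable, and hence $O(|x|^{-3/2})$ by the mean value property. Finally, $G|_D$ is an $L^2$ limit of gradients, so its periods vanish (average the circulation over small translates of $c_j$). Thus $(B^0_\lambda,B^+_\lambda)$ solves~\eqref{eq:problem}.

\emph{Estimates.} By construction,
\begin{align*}
 B^0_\lambda-T&=\lambda\nabla w-R&&\text{on }\Gamma,\\
 B^+_\lambda-\Bout-\lambda\nabla w&=-R&&\text{in }D,\\
 B^0_\lambda-\beta_\lambda&=\big[\lambda\el\nabla w-E_\lambda(\rho)\curl\gamma\big]-R&&\text{in }\Omega .
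\end{align*}
The bracket is $O(\lambda\el)$ and its first derivatives are $O(\el)$. So \eqref{eq:R} and \eqref{eq:layer} give \eqref{eq:main2}, and also \eqref{eq:main1} for $s=0,1$. The other values of $s$ follow from the inequality $\|f\|_{H^s}\le C\|f\|_{L^2}^{1-s}\|f\|_{H^1}^s$.

\emph{Uniqueness.} Let $Z$ be the difference of two solutions, regarded as one field on $\bbR^3$. It has no jump across $\Gamma$, so $Z\in H^1_{\rm loc}(\bbR^3)$ and $\Div Z=0$. Its periods vanish, so $Z=\nabla u$ in $D$, where $u$ is harmonic and decays as in (H1). Extend $u$ to a function in $H^2_{\rm loc}(\bbR^3)$. Then $Z-\nabla u\in H^1_0(\Omega)$, so the London equation gives $\langle Z,Z-\nabla u\rangle_\lambda=0$. The divergence theorem gives $\langle Z,\nabla u\rangle_\lambda=0$. Adding these, we get $Z=0$.
\end{proof}

\subsection{The exterior field and the current}

The accompanying estimates of \cite[\S5.3]{ERW} follow at once, again with no loss.

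\begin{corollary}
For $0<\lambda\le1$ and $\Psi\in C^1(\overline\Omega;\bbR^3)$,
\begin{gather*}
 \|B^+_\lambda-\Bout\|_{H^{1/2}(D)}\le C\lambda,\qquad \|B^0_\lambda\|_{L^2(\Omega)}\le C\lambda^{\frac12},\\
 \|J^0_\lambda-\curl\beta_\lambda\|_{L^2(\Omega)}+\|J^0_\lambda+\lambda^{-1}\el\psi(\rho)\gamma\|_{L^2(\Omega)}\le C\lambda^{\frac12},\\
 \Big|\int_\Omega J^0_\lambda\cdot\Psi-\int_\Gamma(n\times T)\cdot\Psi\Big|\le C\lambda\|\Psi\|_{C^1(\overline\Omega)} .
\end{gather*}
\end{corollary}

\begin{proof}
The first line follows from \eqref{eq:main1}, since $\nabla w\in H^1(D)$ and $\beta_\lambda=O(\el)$. The second follows from \eqref{eq:main1} with $s=1$, together with \eqref{eq:r2} and \eqref{eq:R}. For the third, write
\[
 \int_\Omega J^0_\lambda\cdot\Psi=\int_\Gamma(n\times B^0_\lambda)\cdot\Psi+\int_\Omega B^0_\lambda\cdot\curl\Psi .
\]
Then use \eqref{eq:main2} and the bound $\|B^0_\lambda\|_{L^1(\Omega)}\le C\lambda$, which follows from \eqref{eq:layer} and \eqref{eq:main1}.
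\end{proof}

\subsection{Optimality of the rates}

\begin{proposition}\label{prop:sharp}
Suppose that $\Div_\Gamma T$ is not identically zero. Then, for all small $\lambda$,
\[
 \|B^0_\lambda\cdot n\|_{L^2(\Gamma)}\ge c\lambda,\qquad
 \|B^0_\lambda-\beta_\lambda\|_{L^2(\Omega)}\ge c\lambda^{\frac32}.
\]
\end{proposition}

\begin{proof}
By \eqref{eq:w} and the divergence theorem, $\kappa:=\int_D|\nabla w|^2=\int_D\nabla w\cdot\curl a$, and $\kappa>0$. In $D$ the field $G=\lambda\nabla w-R$ has zero curl and divergence, and its trace from $D$ is $B^0_\lambda-T$. Integrating by parts and using \eqref{eq:R}, we get
\begin{align*}
 -\int_\Gamma w\,B^0_\lambda\cdot n&=\int_DG\cdot\nabla w=\kappa\lambda+O(\lambda^{\frac32}),\\
 \int_\Gamma a\cdot\big(n\times(B^0_\lambda-T)\big)&=\int_DG\cdot\curl a=\kappa\lambda+O(\lambda^{\frac32}).
\end{align*}
The first line gives the first bound. Since $\gamma$ is a pullback by $\pi$, its curl is parallel to $N$, and so $n\times\beta_\lambda=n\times T$ on $\Gamma$. The second line, Lemma~\ref{lem:basic}(b) and \eqref{eq:main1} with $s=1$ then give
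\[
 c\lambda^2\le\|B^0_\lambda-\beta_\lambda\|^2_{L^2(\Gamma)}\le C\lambda^{\frac12}\|B^0_\lambda-\beta_\lambda\|_{L^2(\Omega)} .\qedhere
\]
\end{proof}

\section{An Example}\label{sec:example}

Let $\Omega$ be the unit ball and let $\Bin=(0,0,1)$. In spherical coordinates,
\[
 \Bout=\tfrac12\nabla\frac{\cos\theta}{r^2},\qquad T=-\tfrac32\sin\theta\,\hat\theta,\qquad
 \Div_\Gamma T=-3\cos\theta,\qquad w=-\frac{3\cos\theta}{2r^2},
\]
so Proposition~\ref{prop:sharp} applies. London's exact solution~\cite{London} is
\[
 B^+_\lambda=\Bout+\big(\lambda\coth(1/\lambda)-\lambda^2\big)\nabla w ,
\]
in agreement with~\eqref{eq:main1}. In particular, $B^0_\lambda\cdot n=3\lambda\cos\theta+O(\lambda^2)$.

\section{Concluding remarks}\label{sec:conc}

The topology of $\Omega$ plays no part in Lemma~\ref{lem:F} or in the estimate~\eqref{eq:R}. The periods are carried by $\Bout$, and the test fields leave them unchanged. This is why shells need no separate treatment. The first order term of the exterior field is $\lambda\nabla w$, and it vanishes exactly when $\Div_\Gamma T=0$. As in~\cite{ERW}, the constants depend on $\Omega$, and we make no claim about shells whose thickness shrinks with $\lambda$.

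\appendix
\section{Smoothness for fixed $\lambda$}\label{app}

Call a field \emph{piecewise $H^k$} if it is $H^k$ on $\Omega$ and on the intersection of $D$ with every ball. We use two standard regularity results, valid for all integers $k\ge0$.
\begin{itemize}
\item[(i)] If $J\in L^2(\Omega)$, if $\curl J$ and $\Div J$ belong to $H^k(\Omega)$, and if $J\cdot n\in H^{k+1/2}(\Gamma)$, then $J\in H^{k+1}(\Omega)$ \cite[Corollary 2.15]{ABDG}.
\item[(ii)] If $R\in H^1(\bbR^3)$, and $\Delta R$ is the sum of a piecewise $H^k$ field and a surface density in $H^{k+1/2}(\Gamma)$, then $R$ is piecewise $H^{k+2}$ \cite[Theorem 4.20]{McLean}.
\end{itemize}
Let $R$ be as in Section~\ref{sec:proof}. Its curl is divergence free on $\bbR^3$ and vanishes in $D$, so it has zero normal trace on $\Gamma$. Hence $J^0_\lambda\cdot n=n\cdot\curl F$ is smooth. Suppose that $R$ is piecewise $H^k$, as it is for $k=1$. Then $\curl J^0_\lambda=-\lambda^{-2}B^0_\lambda\in H^k(\Omega)$, and (i) gives $J^0_\lambda\in H^{k+1}(\Omega)$. Therefore $\curl R$ and $\Div R=\Div F$ are piecewise $H^{k+1}$. Applying (ii) to $\Delta R=\nabla\Div R-\curl\curl R$ shows that $R$ is piecewise $H^{k+2}$. By induction, $B^0_\lambda\in C^\infty(\overline\Omega)$ and $B^+_\lambda\in C^\infty(\overline D)$.

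\end{document}
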